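\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Nb}{\mathsf{N}}
\newcommand{\dil}[1]{\mathfrak{d}_{#1}^{\ast}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ctensor}{\mathbin{\widehat{\otimes}}}
\newcommand{\concept}[1]{\textbf{#1}}
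\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}

\title[Enveloping algebras and poles of fields]
{Permutation-twisted enveloping algebras\\ and the poles of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Gao and Zhu that a
  permutation-twisted enveloping algebra of $V^{\otimes N}$ is a completed
  tensor product of rescaled enveloping algebras of $V$, one for each cycle.
  In the exponential coordinate, a homomorphism out of a twisted enveloping
  algebra is a family of fields with a rotational symmetry and with poles at
  prescribed roots of unity. One identity among four fields reduces such
  families for a tensor product to families for its factors. Comparing the
  permitted poles then gives the isomorphism, with its explicit formulas, for
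  all permutations at once.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $V$ be a vertex operator algebra (VOA). A permutation
$\sigma\in\mathfrak{S}_N$ acts on $V^{\otimes N}$ and commutes with the
diagonal action of any automorphism $g$ of $V$. The guiding principle of
permutation orbifold theory is that each cycle of $\sigma$ joins its copies of
$V$ into one copy on a longer circle. Xu Gao and Yiyi Zhu \cite{GZ26} recently
proved this principle for twisted enveloping algebras. If $g$ has finite order
and the cycles of $\sigma$ have lengths $N_1,\dots,N_k$, then
\begin{equation}\label{eq:intro}\tag{$\ast$}
  \U_{\sigma g}(V^{\otimes N})\cong
  \dil{N_1}\U_{g^{N_1}}(V)\ctensor\cdots\ctensor\dil{N_k}\U_{g^{N_k}}(V)
\end{equation}
as almost-canonically seminormed rings, where $\dil{N_i}$ divides degrees and
neighborhood indices by $N_i$. We reprove \eqref{eq:intro}, under the same
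hypotheses and with the same maps, by showing that its two sides have the same
universal property.

\subsection*{What was known}

The corresponding theorem for the twisted modules of a cycle is due to Barron,
Dong and Mason \cite{BDM02}. They transport the fields of one tensor factor by
an operator $\Delta_N(z)$, and they reach the other states of $V^{\otimes N}$
through Li's local systems of twisted vertex operators \cite{Li96}. Gui
\cite[\S10]{Gui21} constructs the same modules by propagation of conformal
blocks. Dong, Xu and Yu \cite{DXY22} prove the analogous isomorphism of Zhu
algebras.

The proof in \cite{GZ26} starts from a calculus of continuous distributions
with fractional powers. For a single cycle it constructs a homomorphism in
each direction. Each construction has its own verification of the twisted
Jacobi identity, based on the coordinate-change formula for $\Delta_N(z)$, and
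one of them expands a product of $2N$ fields. An induction on normally ordered
products then supplies generators on which the two maps are seen to be
inverse. A separate tensor product theorem gives the case of several cycles.

\subsection*{What the exponential coordinate changes}

In the coordinate $z=e^t$, the covering $z\mapsto z^N$ is the dilation
$t\mapsto Nt$. A dilation can be absorbed, once and for all, into a linear
automorphism of $V$. After this is done, the fields of every twisted
enveloping algebra have integral exponents and obey one product rule, which
mentions neither the twist nor its period. We call a family of fields obeying
this rule an \emph{action}.

The twist survives in two side conditions. Let $g^T=\id_V$ and let $\zeta$ be
a primitive $T$-th root of unity. Homomorphisms out of $\U_g(V)$ correspond to
actions $X$ such that
\[
  X(ga)(\zeta z)=X(a)(z)
\]
and such that $X(a)(z)X(b)(w)$ has poles only where $z/w$ is a power of
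$\zeta$ (Proposition~\ref{prop:universal}). We say that these actions have
\emph{type} $(g,\zeta)$.

\subsection*{What the poles decide}

An action of a tensor product is the same as a list of actions of the factors
in which different factors have no mutual pole at $z/w=1$
(Proposition~\ref{prop:tensor}). They may have mutual poles elsewhere, so they
need not commute. Because of this freedom, the proposition applies equally to
factors in one cycle and to factors in different cycles.

Now take an action of $V^{\otimes N}$ of type $(\sigma g,\zeta)$. The factors
in a cycle act by successive rotations of a single action of $V$. Rotating
moves the forbidden pole from $1$ to other powers of $\zeta$. Within a cycle
of length $N_i$, only the powers of $\zeta^{N_i}$ remain permitted, and this is
the pole condition of type $(g^{N_i},\zeta^{N_i})$. Between two cycles no pole
remains permitted, so their fields commute. These data describe a homomorphism
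out of the right-hand side of \eqref{eq:intro}.

\subsection*{What is borrowed and what is saved}

The language is largely Li's. Fields with poles away from the diagonal appear
in \cite{GK98,Li06a}. Our product $*_t$ is the operation
$Y^\phi_{\mathcal E}$ of \cite{Li09}, and our actions are ring-valued versions
of the $\phi$-coordinated quasi modules defined there; see \cite{JKLT20,Xu25}
for equivariant and twisted variants. Proposition~\ref{prop:universal} is the
analogue, in the exponential coordinate, of Li's correspondence between
twisted modules and quasi modules \cite{Li06b}. The operators of
Section~\ref{sec:exp} are Yongchang Zhu's \cite{Z96}. Multiplying fields on
distinct sheets of the covering is an idea of \cite{Gui21,GZ26}, and
\cite[\S9]{GZ26} removes poles on the extra sheets when constructing one of
the two maps.

Our contribution is to reduce the whole theorem to
Proposition~\ref{prop:tensor} and a comparison of pole sets. The twisted
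Jacobi identity is then handled once, and no product has more than four
fields. Neither an inverse map nor a generating set has to be constructed, and
several cycles require no further argument. We use no local systems, conformal
blocks or general coordinate-change formula, and we take only definitions from
\cite{BDM02,GZ26}. The outside inputs are the residue theorem on
$\mathbb{P}^1$ and the first consequences of the VOA axioms.

\subsection*{Organization of the paper}

Part~\ref{part:fields} concerns fields alone. Section~\ref{sec:rings} fixes
the rings of coefficients, and Section~\ref{sec:local} proves the identity
among four fields. Part~\ref{part:actions} introduces the exponential
coordinate (Section~\ref{sec:exp}), the universal property of $\U_g(V)$
(Section~\ref{sec:env}) and actions of tensor products
(Section~\ref{sec:tensor}). Part~\ref{part:perm} compares the poles
(Section~\ref{sec:poles}) and deduces the theorems (Section~\ref{sec:main}).

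\subsection*{Conventions}

We work over a field $\kk$ of characteristic zero that contains the roots of
unity named in the text. A VOA $V=\bigoplus_{n\in\Z}V_n$ is as in \cite{LL04};
in particular, $V_n=0$ for $n\ll0$. We impose no other condition on $V$.
Automorphisms fix the vacuum and the conformal vector. Associative algebras
and their homomorphisms are unital.

\part{Fields and their poles}\label{part:fields}

\section{Complete rings and summable series}\label{sec:rings}

This section contains the topological facts that we need.

\subsection{Complete rings}

\begin{recollection}[{\cite{DGK23,GL26}}]\label{rec:rings}
  Let $R$ be a $\frac1T\Z$-graded algebra. An \concept{almost-canonical
  seminorm} on $R$ is a decreasing family of graded subspaces $\Nb^nR$, taken
  as the basic neighborhoods of $0$, such that $RR_{\le-n}$ is a degreewise
  dense subspace of $\Nb^nR$ and
  \begin{equation}\label{eq:seminorm}
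    R\,(\Nb^nR)\subset\Nb^nR,\qquad(\Nb^nR)\,R_q\subset\Nb^{n-q}R.
  \end{equation}
  These are the left neighborhoods. The $n$-th right neighborhood has
  component $\Nb^{n-p}R_p$ in degree $p$. By \eqref{eq:seminorm}, each product
  $R_p\times R_q\to R_{p+q}$ is continuous.
\end{recollection}

We call such an $R$ a \concept{complete ring} if every $R_p$ is separated and
complete. A \concept{morphism} of complete rings is a graded homomorphism that
is continuous in each degree. Since $\Nb^nR$ is the degreewise closure of
$RR_{\le-n}$, a morphism sends $\Nb^n$ into $\Nb^n$. An invertible morphism
therefore matches all left and right neighborhoods, index by index. In other
words, it is an isomorphism of almost-canonically seminormed rings.

\begin{notation}
  For a positive rational number $c$, let $\dil{c}R$ be the algebra $R$ with
  $(\dil{c}R)_p=R_{cp}$ and $\Nb^n\dil{c}R=\Nb^{cn}R$. For complete rings $U$
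  and $U'$, graded by a common lattice, $U\ctensor U'$ is the degreewise
  completion of $U\otimes U'$ for the total grading and the neighborhoods
  $\sum_{i+j=n}\Nb^iU\otimes\Nb^jU'$. It follows from the definition that
  $\dil{c}(U\ctensor U')=\dil{c}U\ctensor\dil{c}U'$.
\end{notation}

\begin{lemma}\label{lem:ctensor}
  Morphisms $U^1\ctensor\cdots\ctensor U^k\to R$ correspond, by restriction,
  to families of morphisms $U^i\to R$ with pairwise commuting images.
\end{lemma}
\begin{proof}
  By induction it suffices to treat two factors $U,U'$. Their maps to
  $U\ctensor U'$ are morphisms because $1\in\Nb^0$. The images commute and
  generate a degreewise dense subalgebra. Conversely, if $\beta\colon U\to R$
  and $\beta'\colon U'\to R$ have commuting images, then
  \[
    \beta(UU_{\le-i})\,\beta'(U'U'_{\le-j})\subset RR_{\le-i-j}.
  \]
  Taking closures gives $\beta(\Nb^iU)\beta'(\Nb^jU')\subset\Nb^{i+j}R$. So
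  the homomorphism $u\otimes u'\mapsto\beta(u)\beta'(u')$ extends to the
  completion.
\end{proof}

\subsection{Series and substitutions}

From now on, $R$ denotes a $\Z$-graded complete ring.

\begin{definition}
  A \concept{series} is a formal sum
  \[
    G(z_1,\dots,z_r)=\sum_{p_1,\dots,p_r\in\Z}
      G_{p_1,\dots,p_r}z_1^{p_1}\cdots z_r^{p_r},
    \qquad G_{p_1,\dots,p_r}\in R_{p_1+\dots+p_r}.
  \]
  It is \concept{summable} if, for all $d$ and $n$, its part of total degree
  $d$ is a Laurent polynomial modulo $\Nb^nR$. A \concept{field} is a series
  $A(z)=\sum_pA_pz^p$ in one variable; every field is summable. A
  \concept{scalar factor} is a Laurent polynomial over $\kk$ in the ratios
  $z_i/z_j$. A \concept{substitution} replaces each $z_i$ by a new variable,
  or by a new variable times $e^t\in\kk[[t]]$. Several $z_i$ may receive the
  same new variable.
\end{definition}

\begin{lemma}\label{lem:subst}
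  \leavevmode
  \begin{enumerate}
    \item A substitution turns a summable series into a power series in $t$
      whose coefficients are summable series. It is linear, respects
      multiplication by scalar factors, and may be made in stages.
    \item Let $G=EG'G''$ be summable, where $E$ is a scalar factor and
      $G',G''$ are summable series in disjoint sets of variables. A
      substitution that keeps the two sets disjoint may be made separately in
      $E$, $G'$ and $G''$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In total degree $d$ and modulo $\Nb^nR$, (i) is a statement about Laurent
  polynomials. Pass to the limit $R_d=\varprojlim_nR_d/\Nb^nR_d$.

  For (ii), note that a given coefficient of the result involves only finitely
  many pairs $(d',d'')$ of total degrees of $G'$ and $G''$. By
  \eqref{eq:seminorm}, the product $R_{d'}\times R_{d''}\to R/\Nb^nR$ depends
  only on its arguments modulo $\Nb^{n+d''}R$ and $\Nb^nR$, respectively. So
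  we are again dealing with Laurent polynomials.
\end{proof}

\section{Products of local fields}\label{sec:local}

We attach a set of poles and a product to a pair of fields, and then show that
two ways of multiplying four fields agree.

\subsection{Poles}

\begin{definition}\label{def:poles}
  A \concept{multiplier} for a pair of fields $(A,B)$ is a nonzero
  $f\in\kk[x^{\pm1}]$, split over $\kk$, such that
  \[
    f(z/w)\,[A(z),B(w)]=0.
  \]
  The pair is \concept{local} if it has a multiplier. Since $\kk[x^{\pm1}]$ is
  a principal ideal domain, one multiplier then divides all the others. Its
  zeros in $\kk^\times$ form the set $\Pi(A,B)$ of \concept{poles}. The pair
  is \concept{regular} if it is local and $1\notin\Pi(A,B)$.
\end{definition}

Thus $\Pi(A,B)=\varnothing$ exactly when $A(z)$ and $B(w)$ commute. If
$A_1,\dots,A_r$ are pairwise local fields with multipliers $f_{ij}$, the
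series
\begin{equation}\label{eq:cleared}
  \prod_{i<j}f_{ij}(z_i/z_j)\;A_1(z_1)\cdots A_r(z_r)
\end{equation}
does not change when the factors $A_i(z_i)$ are reordered. Putting $A_i(z_i)$
last and using $RR_{\le-n}\subset\Nb^nR$, we see that the exponents of $z_i$
are bounded below modulo $\Nb^nR$. As this holds for every $i$, the series
\eqref{eq:cleared} is summable.

\begin{definition}[{cf.\ \cite[\S4]{Li09}}]
  For a local pair $(A,B)$ with multiplier $f$, put
  \[
    (A*_tB)(w)=f(e^t)^{-1}\bigl(f(z/w)A(z)B(w)\bigr)\Big|_{z=we^t}.
  \]
  This is a Laurent series in $t$ whose coefficients are fields. Comparing two
  multipliers with their product shows that it is independent of $f$. If
  $(A,B)$ is regular, we may take $f(1)=1$. Then $A*_tB$ is a power series,
  with constant term
  \[
    (A\cdot B)(w)=\bigl(f(z/w)A(z)B(w)\bigr)\Big|_{z=w}.
  \]
\end{definition}

Multiplying multipliers shows that linear combinations create no new poles and
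that both products are bilinear. The constant field $1$ satisfies
$A\cdot1=1\cdot A=A$. For $\lambda\in\kk^\times$, define the
\concept{rotation} $A^\lambda(z)=A(\lambda z)$. If $f(x)$ is a multiplier for
$(A,B)$, then $f(x^{-1})$ is one for $(B,A)$ and $f(\lambda x/\mu)$ is one for
$(A^\lambda,B^\mu)$. Hence locality and regularity are symmetric relations,
and
\begin{equation}\label{eq:rotation}
  \Pi(A^\lambda,B^\mu)=\lambda^{-1}\mu\,\Pi(A,B),\qquad
  A^\lambda*_tB^\lambda=(A*_tB)^\lambda.
\end{equation}

\begin{recollection}[Residue theorem]\label{rec:residue}
  Let $M$ be a vector space and let
  $\Phi\in M\otimes\kk[x^{\pm1},(x-1)^{-1}]$. Write
  $\iota_\infty\Phi\in M((x^{-1}))$ and $\iota_0\Phi\in M((x))$ for its two
  expansions, and $\CT$ for the constant term in $x$. The residues of
  $\Phi\,dx/x$ at $0$, $1$ and $\infty$ add up to zero. With the local
  coordinate $x=e^t$ at $1$, this says
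  \begin{equation}\label{eq:residue}
    \CT(\iota_\infty\Phi-\iota_0\Phi)=\Res_t\Phi(e^t).
  \end{equation}
  Suppose that $S_\infty\in M((x^{-1}))$ and $S_0\in M((x))$ satisfy
  $(x-1)^KS_\infty=(x-1)^KS_0$. The common value is a Laurent polynomial, and
  its quotient $\Phi$ by $(x-1)^K$ has expansions $S_\infty$ and $S_0$.
\end{recollection}

The next lemma adapts two familiar facts: the singular part of a product
controls the commutator, and products preserve locality (Dong's lemma).

\begin{lemma}\label{lem:poles}
  Let $(A,B)$ be a local pair.
  \begin{enumerate}
    \item If $A*_tB$ has no negative powers of $t$, then $(A,B)$ is regular.
    \item If $(A,B)$ is regular and $f_A,f_B$ are multipliers for $(A,C)$ and
      $(B,C)$, then $f_Af_B$ is a multiplier for $(A\cdot B,C)$. In
      particular,
      \[
        \Pi(A\cdot B,C)\subset\Pi(A,C)\cup\Pi(B,C).
      \]
      The same holds with $C$ in the first position.
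  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), write a multiplier as $(x-1)^Kf(x)$ with $f(1)\ne0$. Fix $d$ and
  $n$, and consider
  \[
    S_\infty=f(x)\sum_pA_pB_{d-p}\,x^p,\qquad
    S_0=f(x)\sum_pB_{d-p}A_p\,x^p
  \]
  with coefficients in $M=R_d/\Nb^nR_d$. By Recollection~\ref{rec:residue},
  these are the two expansions of one function $\Phi$. By the definition of
  $*_t$, the series $\Phi(e^t)$ is the coefficient of $w^d$ in
  $f(e^t)(A*_tB)(w)$, so it has no negative powers. Applying
  \eqref{eq:residue} to $x^m\Phi$ for all $m\in\Z$ gives $S_\infty=S_0$. Since
  $d$ and $n$ were arbitrary, $f$ is a multiplier.

  For (ii), choose a multiplier $f$ for $(A,B)$ with $f(1)=1$. The summable
  series
  \[
    f_A(z_1/w)f_B(z_2/w)\,\bigl(f(z_1/z_2)A(z_1)B(z_2)\bigr)\,C(w)
  \]
  is unchanged when $C(w)$ is moved to the front. Put $z_1=z_2=z$ in both
  expressions, using Lemma~\ref{lem:subst}(ii). The last assertion follows on
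  replacing $x$ by $x^{-1}$.
\end{proof}

\subsection{The interchange law}

\begin{proposition}\label{prop:interchange}
  Let $A,B,A',B'$ be pairwise local fields, with $(A,B)$ and $(A',B')$
  regular. Suppose that each coefficient of $A*_tA'$ forms a regular pair with
  each coefficient of $B*_tB'$. Then
  \[
    (A\cdot B)*_t(A'\cdot B')=(A*_tA')\cdot(B*_tB'),
  \]
  where the right-hand side is multiplied out as a Laurent series in $t$.
\end{proposition}
\begin{proof}
  Number the fields $A,B,A',B'$ from $1$ to $4$. Choose multipliers $f_{ij}$
  with $f_{12}(1)=f_{34}(1)=1$, and put
  \[
    F=\prod_{i<j}f_{ij}(z_i/z_j),\qquad
    G=F\,A(z_1)B(z_2)A'(z_3)B'(z_4).
  \]
  Then $G$ is summable, and $F(z,z,w,w)=f(z/w)$ for
  $f=f_{13}f_{14}f_{23}f_{24}$. We compute $G(we^t,we^t,w,w)$ in two ways.

  First group the fields as $(12)(34)$. Lemma~\ref{lem:subst}(ii) gives
  \[
    G(z,z,w,w)=f(z/w)\,(A\cdot B)(z)\,(A'\cdot B')(w).
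  \]
  By Lemma~\ref{lem:poles}(ii), $f$ is a multiplier for
  $(A\cdot B,A'\cdot B')$. Putting $z=we^t$, we obtain
  \[
    G(we^t,we^t,w,w)=f(e^t)\,\bigl((A\cdot B)*_t(A'\cdot B')\bigr)(w).
  \]

  Next exchange the two middle fields in $G$ and group as $(13)(24)$. With
  $C=A*_tA'$ and $D=B*_tB'$, Lemma~\ref{lem:subst}(ii) gives
  \[
    G(ue^t,ve^t,u,v)=F(ue^t,ve^t,u,v)\,C(u)\,D(v).
  \]
  Fix a power of $t$. Its coefficient on the right is a finite sum of terms
  $E(u/v)C'(u)D'(v)$, where $E$ is a Laurent polynomial and $C',D'$ are
  coefficients of $C,D$. These finitely many pairs $(C',D')$ have a common
  multiplier $q$ with $q(1)=1$. Multiply both sides by $q(u/v)$, which makes
  each term summable, and put $u=v=w$. On the left, $q$ has no effect. On the
  right, each term becomes $E(1)(C'\cdot D')(w)$. Therefore
  \[
    G(we^t,we^t,w,w)=f(e^t)\,(C\cdot D)(w).
  \]
  Cancelling the nonzero element $f(e^t)$ of $\kk((t))$ finishes the proof.
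\end{proof}

\part{Enveloping algebras and actions}\label{part:actions}

\section{The exponential coordinate}\label{sec:exp}

We recall the square-bracket operators of \cite{Z96} and check their behavior
under dilation directly over $\kk$.

\begin{notation}
  For a VOA $V$ with Virasoro operators $L_n$, put
  \[
    Y[a,t]=Y(e^{tL_0}a,e^t-1).
  \]
  Then $Y[a,t]b\in V((t))$. The vacuum axioms and the definition of a tensor
  product of VOAs give
  \begin{equation}\label{eq:square}
    \begin{gathered}
      Y[\vac,t]=\id,\qquad Y[a,t]\vac\in a+tV[[t]],\\
      Y[a\otimes b,t]=Y[a,t]\otimes Y[b,t].
    \end{gathered}
  \end{equation}
  Write $\rho(x)=(1+x)\log(1+x)=\sum_{n\ge0}\rho_nx^{n+1}$, and put
  \[
    H=\sum_{n\ge0}\rho_nL_n=L_0+\tfrac12L_1-\tfrac16L_2+\cdots.
  \]
  This is the operator usually called $L[0]$.
\end{notation}

The operator $H-n$ maps $V_{\le n}$ into $V_{\le n-1}$, and the grading of $V$
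is bounded below. Hence $H$ is diagonalizable with integer eigenvalues, and
its eigenspaces $V_{[n]}$ satisfy $V_{\le n}=V_{[n]}\oplus V_{\le n-1}$. So
$\lambda^H$ is defined for $\lambda\in\kk^\times$. It fixes $\vac$, commutes
with automorphisms of $V$, and acts factor by factor on tensor products.

\begin{lemma}\label{lem:dilation}
  For $a,b\in V$ and $\lambda\in\kk^\times$, we have
  \[
    \lambda^HY[a,t]b=Y[\lambda^Ha,\lambda t]\,\lambda^Hb.
  \]
\end{lemma}
\begin{proof}
  The commutator formula reads
  \[
    [L_n,Y(a,x)]=\sum_{j\ge0}\binom{n+1}{j}x^{n+1-j}\,Y(L_{j-1}a,x).
  \]
  Multiplying by $\rho_n$ and summing over $n\ge0$, we get
  \[
    [H,Y(a,x)]=Y(D_xa,x),\qquad
    D_x=\sum_{j\ge0}\frac{\rho^{(j)}(x)}{j!}L_{j-1}.
  \]
  At $x=e^t-1$ we have $\rho(x+u)=te^t+tu+e^t\rho(e^{-t}u)$. Since
  $e^{tL_0}L_ne^{-tL_0}=e^{-nt}L_n$, it follows that
  \[
    D_x=t(e^tL_{-1}+L_0)+e^{tL_0}He^{-tL_0}.
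  \]
  Replace $a$ by $e^{tL_0}a$ and use the $L_{-1}$-derivative property to
  obtain
  \[
    [H,Y[a,t]]=t\partial_tY[a,t]+Y[Ha,t].
  \]
  Thus, for $a\in V_{[p]}$ and $b\in V_{[q]}$, the coefficient of $t^j$ in
  $Y[a,t]b$ lies in $V_{[p+q+j]}$. This is the assertion.
\end{proof}

The maps of \cite{GZ26} are written in terms of the operator
\[
  \Delta_N(1)=\exp\Bigl(\sum_{j\ge1}c_jL_j\Bigr)N^{-L_0}
\]
of \cite{BDM02}, where
$\exp\bigl(-\sum_{j\ge1}c_jx^{j+1}\partial_x\bigr)x=((1+x)^N-1)/N$. The next
lemma serves only to match our formulas with theirs.

\begin{lemma}\label{lem:delta}
  We have $\Delta_N(1)=N^{-H}$.
\end{lemma}
\begin{proof}
  The Lie algebra $\prod_{j\ge0}\kk L_j$ acts on $V$. It also acts faithfully
  on $\kk[[x]]$ by $L_j\mapsto-x^{j+1}\partial_x$. In both representations,
  conjugation by $\exp(\sum c_jL_j)N^{-L_0}$ is given by the Lie algebra
  automorphism $\exp(\ad\sum c_jL_j)N^{-\ad L_0}$. On $\kk[[x]]$, with
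  $t=\log(1+x)$, the conjugating operator is the substitution $t\mapsto Nt$
  and $H$ acts as $-t\partial_t$. These commute, so the automorphism fixes
  $H$. Hence $\Delta_N(1)$ commutes with $H$ on $V$. It follows that
  $\Delta_N(1)-N^{-n}$ maps $V_{[n]}$ into $V_{[n]}\cap V_{\le n-1}=0$.
\end{proof}

\section{The universal property of twisted enveloping algebras}
\label{sec:env}

Let $g$ be an automorphism of $V$, let $T\ge1$ satisfy $g^T=\id_V$, and let
$\zeta$ be a primitive $T$-th root of unity. We describe the morphisms out of
$\U_g(V)$ in terms of poles.

\begin{recollection}[{\cite[\S5.1]{GZ26}; cf.\ \cite{FZ92}}]\label{rec:env}
  Let $\mathbb{U}$ be the free algebra on symbols $J_n(a)$, for
  $n\in\frac1T\Z$, that are linear in $a\in V$ and have degree $-n$. Complete
  it degreewise for the neighborhoods $\mathbb{U}\,\mathbb{U}_{\le-n}$. The
  \concept{twisted enveloping algebra} $\U_g(V)$ is the quotient of this
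  completion by the closed ideal generated by the relations
  \begin{equation}\label{eq:linear}
    J_n(\vac)=\delta_{n,0},\qquad J_n(ga)=\zeta^{nT}J_n(a)
  \end{equation}
  and
  \begin{multline}\label{eq:jacobi}
    \sum_{i\ge0}\binom{\wt a+m-1}{i}J_{m+n+\ell}(a_{(\ell+i)}b)\\
    =\sum_{i\ge0}(-1)^i\binom{\ell}{i}
      \bigl(J_{m+\ell-i}(a)J_{n+i}(b)
        -(-1)^\ell J_{n+\ell-i}(b)J_{m+i}(a)\bigr).
  \end{multline}
  In \eqref{eq:jacobi}, $m,n\in\frac1T\Z$, $\ell\in\Z$, $b\in V$, and $a$ is
  homogeneous with $ga=\zeta^{mT}a$. With the quotient topology, $\U_g(V)$ is
  a complete ring.
\end{recollection}

\begin{remark}\label{rem:period}
  In \cite{GZ26}, relation \eqref{eq:jacobi} is imposed for every homogeneous
  $a$, with $a$ projected to the $\zeta^{mT}$-eigenspace on the left. This
  gives the same ideal, since \eqref{eq:linear} kills the other
  eigencomponents on the right. Also, suppose that $T$ is replaced by a
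  multiple $T'$, and $\zeta$ by a primitive $T'$-th root of unity whose
  $(T'/T)$-th power is $\zeta$. Then \eqref{eq:linear} kills the new
  generators and both sides of the new Jacobi relations, so $\U_g(V)$ does not
  change.
\end{remark}

Let $X$ and $X'$ be linear maps with values in fields. We call $(X,X')$ local,
or regular, if all pairs $(X(a),X'(b))$ are so. In the local case we write
$\Pi(X,X')$ for the union of their sets of poles.

\begin{definition}\label{def:action}
  An \concept{action} of $V$ in $R$ is a linear map $X$ from $V$ to fields
  such that $(X,X)$ is local, $X(\vac)=1$, and
  \[
    X(Y[a,t]b)=X(a)*_tX(b)\qquad(a,b\in V).
  \]
  It has \concept{type} $(g,\zeta)$ if, in addition,
  \[
    X(ga)^\zeta=X(a)\quad(a\in V)
    \qquad\text{and}\qquad
    \Pi(X,X)\subset\langle\zeta\rangle.
  \]
\end{definition}

By \eqref{eq:rotation}, if $X$ is an action, then so is
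$a\mapsto X(\theta a)^\lambda$ for any automorphism $\theta$ of $V$ and any
$\lambda\in\kk^\times$.

\begin{proposition}\label{prop:universal}
  The formula
  \[
    X(a)(z)=\sum_{n\in\frac1T\Z}\alpha\bigl(J_n(T^Ha)\bigr)z^{-nT}
  \]
  gives a bijection between morphisms $\alpha\colon\dil{1/T}\U_g(V)\to R$ and
  actions $X$ of $V$ in $R$ of type $(g,\zeta)$.
\end{proposition}
\begin{proof}
  A homomorphism $\mathbb{U}\to R$ that multiplies degrees by $T$ sends
  $\mathbb{U}\,\mathbb{U}_{\le-n}$ into $\Nb^{nT}R$, so it extends uniquely to
  the completion. A morphism $\alpha$ is therefore the same as a family of
  linear maps $J_n\colon V\to R_{-nT}$ satisfying \eqref{eq:linear} and
  \eqref{eq:jacobi}.

  Given any linear maps $J_n\colon V\to R_{-nT}$, put
  $J(a)(z)=\sum_nJ_n(a)z^{-nT}$ and $X=J\circ T^H$. Relations
  \eqref{eq:linear} say that $X(\vac)=1$ and $X(ga)^\zeta=X(a)$. Assume them.
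  By Lemma~\ref{lem:dilation}, the other conditions on $X$ in
  Definition~\ref{def:action} amount to the following, for all $a,b\in V$:
  \begin{enumerate}[label=(\alph*)]
    \item some power of $x^T-1$ is a multiplier for $(J(a),J(b))$;
    \item $J(Y[a,t]b)=J(a)*_{t/T}J(b)$.
  \end{enumerate}
  We must show that (a) and (b) together are equivalent to \eqref{eq:jacobi}.
  By linearity, we may take $a$ to be a homogeneous eigenvector of $g$.

  Let $m,p\in\frac1T\Z$ with $ga=\zeta^{mT}a$. By \eqref{eq:linear},
  $J_s(a)=0$ unless $s\in m+\Z$. Put
  \[
    S_\infty=\sum_{s\in m+\Z}J_s(a)J_{p-s}(b)\,x^{m-s},\qquad
    S_0=\sum_{s\in m+\Z}J_{p-s}(b)J_s(a)\,x^{m-s}.
  \]
  The change of variable $y=e^t-1$ gives
  \[
    \Res_t(e^t-1)^\ell e^{mt}\,Y[a,t]b
    =\Res_yy^\ell(1+y)^{\wt a+m-1}\,Y(a,y)b.
  \]
  Hence \eqref{eq:jacobi}, with $n=p-m-\ell$, reads
  \begin{multline}\label{eq:jacobi-exp}
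    \Res_t(e^t-1)^\ell e^{mt}J_p(Y[a,t]b)\\
    =\CT\bigl(S_\infty\,\iota_\infty(x-1)^\ell-S_0\,\iota_0(x-1)^\ell\bigr).
  \end{multline}
  Choose $\ell\ge0$ with $t^\ell Y[a,t]b\in V[[t]]$. Then the left side
  vanishes for all $m$ and $p$, while the right side runs through the
  coefficients of $((z/w)^T-1)^\ell[J(a)(z),J(b)(w)]$ that are not already
  zero by \eqref{eq:linear}. Thus \eqref{eq:jacobi} implies (a).

  Now assume (a), and let $Q_p(t)$ be the coefficient of $w^{-pT}$ in
  $J(a)*_{t/T}J(b)$. Modulo any neighborhood, Recollection~\ref{rec:residue}
  shows that $S_\infty$ and $S_0$ are the expansions of one function $\Phi$.
  The definition of $*_{t/T}$ gives $\Phi(e^t)=e^{mt}Q_p(t)$. By
  \eqref{eq:residue}, the right side of \eqref{eq:jacobi-exp} equals
  \[
    \Res_t(e^t-1)^\ell e^{mt}Q_p(t)
  \]
  modulo every neighborhood, and hence in $R$. A Laurent series is determined
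  by its residues against $(e^t-1)^\ell e^{mt}$ for $\ell\in\Z$, because this
  function has leading term $t^\ell$. So \eqref{eq:jacobi-exp} holds for all
  $\ell$ exactly when $J_p(Y[a,t]b)=Q_p(t)$. As $p$ varies, this is (b).
\end{proof}

\section{Actions of tensor products}\label{sec:tensor}

Let $V^1,\dots,V^N$ be VOAs. For $a\in V^j$, write $\xx_a^j$ for the tensor in
$V^1\otimes\cdots\otimes V^N$ with $a$ in position $j$ and $\vac$ elsewhere.
By \eqref{eq:square}, an action $X$ of the tensor product restricts to an
action $X_j(a)=X(\xx_a^j)$ of each factor. No automorphism is involved in this
section.

\begin{proposition}\label{prop:tensor}
  Restriction is a bijection from actions $X$ of
  $V^1\otimes\cdots\otimes V^N$ to lists of actions $(X_1,\dots,X_N)$ of the
  factors such that $(X_j,X_{j'})$ is regular for $j\ne j'$. Moreover,
  \[
    \Pi(X,X)=\bigcup_{j,j'}\Pi(X_j,X_{j'}).
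  \]
\end{proposition}
\begin{proof}
  Let $N=2$, and let $X$ be an action. By \eqref{eq:square},
  \[
    X_1(a)*_tX_2(b)=X\bigl(Y[a,t]\vac\otimes b\bigr)
  \]
  is a power series with constant term $X(a\otimes b)$.
  Lemma~\ref{lem:poles}(i) shows that $(X_1,X_2)$ is regular, and then
  \begin{equation}\label{eq:product}
    X(a\otimes b)=X_1(a)\cdot X_2(b).
  \end{equation}

  Conversely, given a regular pair of actions $(X_1,X_2)$, define $X$ by
  \eqref{eq:product}. It restricts to $X_1$ and $X_2$ and sends the vacuum to
  $1$. By Lemma~\ref{lem:poles}(ii), $(X,X)$ is local. The coefficients of
  $X_j(a)*_tX_j(a')$ lie in the image of $X_j$, so
  Proposition~\ref{prop:interchange} applies and gives
  \begin{align*}
    X(a\otimes b)*_tX(a'\otimes b')
    &=X_1(Y[a,t]a')\cdot X_2(Y[b,t]b')\\
    &=X\bigl(Y[a\otimes b,t](a'\otimes b')\bigr).
  \end{align*}
  Thus $X$ is an action.

  For $N>2$, apply this case to $(V^1\otimes\cdots\otimes V^{N-1})\otimes V^N$
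  and use induction. The fields of an action of several factors are linear
  combinations of iterated products \eqref{eq:product} of fields $X_j(a)$. So,
  by Lemma~\ref{lem:poles}(ii), an action of the first $N-1$ factors forms a
  regular pair with $X_N$ exactly when each of its restrictions does. The same
  lemma gives $\Pi(X,X)\subset\bigcup\Pi(X_j,X_{j'})$, and the reverse
  inclusion holds by definition.
\end{proof}

\part{Permutation twists}\label{part:perm}

\section{Comparison of the poles}\label{sec:poles}

We fix the following data:
\begin{itemize}
  \item a VOA $V$ and an automorphism $g$ with $g^T=\id_V$;
  \item a permutation $\sigma\in\mathfrak{S}_N$ with cycles of lengths
    $N_1,\dots,N_k$, and a position $j_i$ in the $i$-th cycle;
  \item the integer $P=T\operatorname{lcm}(N_1,\dots,N_k)$ and a primitive
    $P$-th root of unity $\zeta$.
\end{itemize}
The automorphism $\tau=\sigma g$ of $V^{\otimes N}$ satisfies $\tau^P=\id$ and
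$\tau\xx_a^j=\xx_{ga}^{\sigma(j)}$. We form $\U_\tau(V^{\otimes N})$ with the
period $P$ and the root $\zeta$. We form $\U_{g^{N_i}}(V)$ with the period
$P/N_i$ and the root $\zeta^{N_i}$. By Remark~\ref{rem:period}, the period $T$
and the root $\zeta^{P/T}$ would give the same algebra $\U_{g^{N_i}}(V)$.

\begin{proposition}\label{prop:cycles}
  The map $X\mapsto(X_{j_1},\dots,X_{j_k})$ is a bijection from actions of
  $V^{\otimes N}$ of type $(\tau,\zeta)$ to lists $(Z_1,\dots,Z_k)$ such that
  $Z_i$ is an action of $V$ of type $(g^{N_i},\zeta^{N_i})$ and the fields of
  $Z_i$ commute with those of $Z_{i'}$ for $i\ne i'$.
\end{proposition}
\begin{proof}
  By Proposition~\ref{prop:tensor}, the actions $X$ and
  $v\mapsto X(\tau v)^\zeta$ of $V^{\otimes N}$ agree exactly when their
  restrictions agree. By the same proposition, an action of type
  $(\tau,\zeta)$ is therefore a list of pairwise local actions $X_1,\dots,X_N$
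  of $V$ such that
  \begin{enumerate}[label=(\alph*)]
    \item $X_{\sigma(j)}(ga)^\zeta=X_j(a)$ for all $j$ and $a$;
    \item $\Pi(X_j,X_{j'})\subset\langle\zeta\rangle$ for all $j,j'$;
    \item $1\notin\Pi(X_j,X_{j'})$ for $j\ne j'$.
  \end{enumerate}
  With $Z_i=X_{j_i}$, condition (a) says that
  \begin{equation}\label{eq:positions}
    X_{\sigma^r(j_i)}(a)=Z_i(g^{-r}a)^{\zeta^{-r}}\qquad(r\in\Z).
  \end{equation}
  Given actions $Z_i$, this formula defines actions $X_j$ exactly when its
  right side has period $N_i$ in $r$, that is, when
  \[
    Z_i(g^{N_i}a)^{\zeta^{N_i}}=Z_i(a)\qquad(a\in V).
  \]
  The $X_j$ are then pairwise local if and only if the $Z_i$ are, and
  \eqref{eq:rotation} gives
  \[
    \Pi\bigl(X_{\sigma^r(j_i)},X_{\sigma^s(j_{i'})}\bigr)
    =\zeta^{r-s}\,\Pi(Z_i,Z_{i'}).
  \]
  Thus (b) says that $\Pi(Z_i,Z_{i'})\subset\langle\zeta\rangle$. Condition
  (c) excludes $\zeta^{s-r}$ from this set unless $i=i'$ and $N_i$ divides
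  $s-r$. Since $N_i$ divides the order of $\zeta$, conditions (b) and (c)
  together are equivalent to
  \[
    \Pi(Z_i,Z_i)\subset\langle\zeta^{N_i}\rangle,\qquad
    \Pi(Z_i,Z_{i'})=\varnothing\quad(i\ne i').
  \]
  These are the required conditions on the $Z_i$.
\end{proof}

\section{Main theorems and consequences}\label{sec:main}

It remains to read Proposition~\ref{prop:cycles} as a statement about
morphisms.

\subsection{The isomorphisms}

The following are the two main theorems of \cite[\S10.1]{GZ26}.

\begin{theorem}\label{thm:cyclic}
  Let $\sigma=(1\,2\cdots N)$. There are mutually inverse isomorphisms of
  almost-canonically seminormed rings
  \[
    \varphi\colon\U_{\sigma g}(V^{\otimes N})\longrightarrow
      \dil{N}\U_{g^N}(V),\qquad\psi=\varphi^{-1},
  \]
  such that, for $a\in V$, $n\in\frac1T\Z$ and $1\le j\le N$,
  \begin{align*}
    \varphi\bigl(J_{n/N}(\xx_a^j)\bigr)
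      &=\zeta^{nT(j-1)}J_n\bigl(\Delta_N(1)g^{1-j}a\bigr),\\
    \psi\bigl(J_n(a)\bigr)&=J_{n/N}\bigl(\xx^1_{\Delta_N(1)^{-1}a}\bigr).
  \end{align*}
\end{theorem}

This is the case $k=1$, $j_1=1$ of the next theorem. We write $J_n^{(i)}(a)$
for $J_n(a)$ placed in the $i$-th factor of a completed tensor product.

\begin{theorem}\label{thm:general}
  For any $\sigma\in\mathfrak{S}_N$, there is an isomorphism of
  almost-canonically seminormed rings
  \[
    \psi\colon
    \dil{N_1}\U_{g^{N_1}}(V)\ctensor\cdots\ctensor\dil{N_k}\U_{g^{N_k}}(V)
    \longrightarrow\U_{\sigma g}(V^{\otimes N}).
  \]
  For $a\in V$, $n\in\frac{N_i}{P}\Z$ and $r\in\Z$, the map $\psi$ and its
  inverse $\varphi$ satisfy
  \begin{align*}
    \psi\bigl(J_n^{(i)}(a)\bigr)
      &=J_{n/N_i}\bigl(\xx^{j_i}_{\Delta_{N_i}(1)^{-1}a}\bigr),\\
    \varphi\bigl(J_{n/N_i}(\xx_a^{\sigma^r(j_i)})\bigr)
      &=\zeta^{rnP/N_i}J_n^{(i)}\bigl(\Delta_{N_i}(1)g^{-r}a\bigr).
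  \end{align*}
\end{theorem}
\begin{proof}
  Multiplying all degrees by $P$ turns the two sides into the $\Z$-graded
  complete rings
  \[
    U=\dil{1/P}\U_\tau(V^{\otimes N}),\qquad
    U'=\dil{N_1/P}\U_{g^{N_1}}(V)\ctensor\cdots\ctensor
       \dil{N_k/P}\U_{g^{N_k}}(V).
  \]
  Let $R$ be any $\Z$-graded complete ring. By
  Proposition~\ref{prop:universal}, morphisms $\alpha\colon U\to R$ correspond
  to actions of $V^{\otimes N}$ of type $(\tau,\zeta)$. By
  Lemma~\ref{lem:ctensor} and the same proposition, morphisms
  $\beta\colon U'\to R$ correspond to lists of commuting actions of $V$ of
  types $(g^{N_i},\zeta^{N_i})$. Here we use that the modes generate a
  degreewise dense subalgebra of each factor, so that two images commute
  exactly when their fields do.

  Proposition~\ref{prop:cycles} now gives a bijection $\alpha\mapsto\beta$.
  Comparing coefficients in $Z_i=X_{j_i}$, we find that it is characterized by
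  \begin{equation}\label{eq:alpha-beta}
    \beta\bigl(J_n^{(i)}((P/N_i)^Ha)\bigr)
    =\alpha\bigl(J_{n/N_i}(\xx^{j_i}_{P^Ha})\bigr).
  \end{equation}
  In particular, it is natural in $R$. By the Yoneda lemma, it has the form
  $\beta=\alpha\circ\psi$ for an invertible morphism $\psi\colon U'\to U$. As
  noted after Recollection~\ref{rec:rings}, $\psi$ matches all left and right
  neighborhoods. Dividing degrees by $P$ gives the stated isomorphism.

  The formula for $\psi$ is \eqref{eq:alpha-beta} with $\alpha=\id_U$, since
  $N_i^H=\Delta_{N_i}(1)^{-1}$ by Lemma~\ref{lem:delta}. For the other
  formula, take $\alpha=\varphi$ and $\beta=\id_{U'}$, and compare the
  coefficients of $z^{-nP/N_i}$ in \eqref{eq:positions}.
\end{proof}

\subsection{Generators and level algebras}

The generation statement of \cite[\S7.1]{GZ26} is an ingredient of the proof
given there. Here it follows from the theorem, as does the comparison of level
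algebras in \cite[\S10.2]{GZ26}.

\begin{corollary}
  The modes of the states $\xx_a^{j_i}$, for $a\in V$ and $1\le i\le k$,
  generate a degreewise dense subalgebra of $\U_{\sigma g}(V^{\otimes N})$. If
  $\sigma$ is an $N$-cycle and $0\le n\in\frac1T\Z$, then
  \[
    \frac{\U_{\sigma g}(V^{\otimes N})_0}
         {\Nb^{(n+1/T)/N}\U_{\sigma g}(V^{\otimes N})_0}
    \cong
    \frac{\U_{g^N}(V)_0}{\Nb^{n+1/T}\U_{g^N}(V)_0}.
  \]
\end{corollary}
\begin{proof}
  These modes are the images under $\psi$ of the topological generators
  $J_n^{(i)}(a)$. The second assertion holds because $\varphi$ matches the
  neighborhoods.
\end{proof}

\begin{remark}
  The other results that \cite{GZ26} deduces from the two isomorphisms can be
  deduced in the same way from Theorems~\ref{thm:cyclic}
  and~\ref{thm:general}. The equivalence for arbitrary weak modules in
  \cite[\S10.3]{GZ26} is a separate statement, and we do not reprove it.
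\end{remark}

\end{document}
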